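# Amidakuji paths for closed one-forms and equivariant propagators on non-fibered manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe constructed Lescop's equivariant propagator from amidakuji-like paths on fibered 3-manifolds with $b_1=1$. He proposed extending the construction to arbitrary $b_1$ and to generic closed 1-forms. We carry out this extension for every closed 1-form with nondegenerate zeros, rational or not, in every dimension $n\ge2$, and equivariantly for the whole fundamental group. We also determine for which coefficient algebras a propagator exists, and identify its boundary class with the noncommutative logarithmic derivative of Reidemeister–Turaev torsion.

## 1. Introduction

### 1.1 Previous results

- Lescop [L1] proved that a closed oriented 3-manifold with $b_1=1$ has an equivariant propagator over $\mathbb Q(t)$. She expressed its boundary through the Alexander polynomial.
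- Watanabe [W1] realized it, for fibered manifolds, as the moduli space of amidakuji-like paths (AL-paths). This space is a rational chain. Its boundary is a vector field plus a sum over closed AL-paths, and that sum gives the Lefschetz zeta function. In [W2] the chain-level statement is given for the infinite cyclic cover of any fibered 3-manifold. The extension to closed 1-forms is stated as a belief in the introduction of [W1].
- Shimizu [Sh] extended the homological boundary formula to 3-manifolds with $b_1>1$ and abelian coefficients. For a general acyclic representation the boundary defines the *defect* $d(M,\rho)$. Kitano and Shimizu [KS] record the expectation that it is essentially equivalent to Reidemeister torsion.
- In Morse–Novikov theory, closed orbits are related to torsion in [HL, Hu, Sc], and rational Novikov complexes are constructed in [Pa, FR]. These results concern counts and chain complexes rather than rational chains in configuration space.
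- Naef and Safronov [NS] relate two-point configuration spaces to the Dennis trace of simple homotopy type by homotopy-theoretic methods.

### 1.2 Conventions

Let $M$ be a closed connected oriented manifold of dimension $n\ge2$, with $\pi=\pi_1M$. Boundaries are oriented outward normal first. The endpoints of a path from $x$ to $y$ are recorded as $(y,x)$.

Let $C$ be the blow-up of $M\times M$ along the diagonal $\Delta$. Its boundary is the sphere bundle $SM$ of directions of $y-x$. For a chain $c$ in $M$, let $S(c)$ be its preimage in $SM$, oriented fibre first. Thus $\partial S(c)=(-1)^{n-1}S(\partial c)$. For a vector field $v$, let $s_v\subset SM$ be the closure of its field of directions, oriented like $M$.

Let $R$ be a unital real algebra with a homomorphism $\rho:\pi\to R^\times$, which we omit from formulas. Chains are compactly supported currents, so degenerate chains vanish. An *$R$-chain* in $C$ or $M\times M$ is a finite sum of tensors $c\otimes r$, with $c$ a chain in the $\pi\times\pi$-cover, subject to
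$$(\beta,\alpha)c\otimes r=c\otimes\alpha^{-1}r\beta .\tag{1}$$
Over the diagonal this is the conjugation local system $R^{\rm ad}$. By contrast, $H_*(M;R)$ means the homology of $R\otimes_\pi C_*(\widetilde M)$.

Currents compute homology with these local coefficients. Indeed, a partition of unity shows that compactly supported currents on a regular cover of a compact manifold form projective modules over the real group ring.

A family of paths, or a chain in $M$ or $SM$, is lifted locally and given the coefficient $1$. By (1) the choice of lifts does not matter. If an oriented manifold $K$ maps to $M\times M$, its *strict transform* $[K]$ is the current on $C$ given by integration over the part of $K$ that does not map to $\Delta$.

A *propagator* is an $(n+1)$-dimensional $R$-chain in $C$ whose boundary is an $R$-chain in $SM$ projecting to $[M]\otimes1$.

### 1.3 Results

A *Morse form* is a closed 1-form $\omega$ with nondegenerate zeros. A *descending field* for $\omega$ is a vector field $X$ with $\omega(X)<0$ off the zeros, such that near each zero $\omega=\frac12d(|b|^2-|a|^2)$ and $X=(a,-b)$ in suitable coordinates.

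A *ladder* for $\omega$, constructed in §2, consists of the following.

- A collar $N=[0,1]\times\Sigma$ of a closed hypersurface, with coordinate $s\in[0,1]$. We put $W=\overline{M\setminus N}$.
- A Morse function $h$ on $\Sigma$ with a descending field $\xi$. We write $i(q)$ for the index of a critical point $q$.
- A continuous vector field $Y$ on $M$. It equals $\xi$ on $N$, is smooth on $W$, and equals a descending field $X$ for $\omega$ outside a slightly larger collar.

The field $Y$ vanishes exactly at the zeros of $\omega$ and on the *legs* $\ell_q=[0,1]\times\{q\}$.

An *AL-path* is a finite concatenation of forward trajectory segments of $Y$ and segments of legs run with increasing $s$. Trajectories may begin or end at zeros of $Y$. Inside $N$ these are Watanabe's paths for a constant family of Morse functions.

A *rung* is a trajectory in $W$ from $(1,p)$ to $(0,q)$ with $i(p)=i(q)$. Rungs play the role of Watanabe's $1/1$-intersections. Each rung $\gamma$ has a sign $\sigma(\gamma)$, defined in §4. Once the legs are lifted to $\widetilde M$, it also has a holonomy $\alpha_\gamma\in\pi$. Define a matrix over $\mathbb Z\pi$ by
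$$T_{pq}=\sum_{\text{rungs }\gamma:\,p\to q}\sigma(\gamma)\alpha_\gamma .$$
Call $R$ *admissible* if $1-T$ is invertible over $R$. Finally, put
$$\ell=\sum_q(-1)^{i(q)}\ell_q,\qquad s_Y^*=s_Y+S^+(\ell),$$
where $S^\pm$ denotes the hemisphere bundle $\pm ds\ge0$.

**Theorem A.** *Let $\omega$ be any Morse form on $M$ and let $\varepsilon>0$. There is a ladder with the following properties.*

1. *There is $c_0>0$ such that every AL-path that traverses $W$ from $\{1\}\times\Sigma$ to $\{0\}\times\Sigma$ $k$ times satisfies $\int\omega\le\varepsilon-c_0k$. If the group of periods of $\omega$ is discrete, then $\omega\le0$ along every AL-path.*

2. *The space of AL-paths is a countable union of compact $(n+1)$-manifolds with corners, with disjoint interiors. The sum $Q$ of their strict transforms is locally finite over $(\widetilde M\times\widetilde M)/\pi$. It is a finite sum of compact chains whose coefficients are $\pm1$ or entries of $\sum_kT^k=(1-T)^{-1}$. Hence $Q$ is an $R$-chain for every admissible $R$.*

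3. *At the chain level,*
$$\partial Q=s_Y^*+S(\Lambda)-\sum_{\omega(z)=0}[\hat D_z\times\hat A_z],\qquad \Lambda=\sum_\Gamma(-1)^{\operatorname{ind}\Gamma}\sigma(\Gamma)\,\Gamma^{\rm irr}\otimes\alpha_\Gamma .\tag{2}$$
*Here $\Gamma$ runs over nonconstant closed AL-paths without base point. Its index is that of its legs, $\sigma(\Gamma)$ is the product of its rung signs, $\alpha_\Gamma$ is its holonomy, and $\Gamma^{\rm irr}$ is its primitive root. The chains $\hat D_z$ and $\hat A_z$ are swept out by the AL-paths leaving and reaching $z$. All these sums are rational in the sense of part 2.*

4. *Suppose $R$ is admissible and $H_*(M;R)=0$. Then the complex that counts AL-paths between zeros of $\omega$ has a contraction $g^\omega$, and*
$$P=Q+\sum_{z,z'}[\hat D_{z'}\times\hat A_z]\otimes g^\omega_{zz'}$$
*is a propagator. If $\omega$ has no zeros, $Q$ is a propagator for every admissible $R$.*

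Put $H=H_1(M;\mathbb Z)/\text{torsion}$. By Lemma 2.3, the admissible algebras include the Novikov completion of $\mathbb R\pi$, the fraction field $\mathbb R(H)$, its twists by matrix representations, and the algebra $\mathcal U(\pi)$ of affiliated operators.

For the second theorem, suppose $H_*(M;R)=0$ and let $v$ be a nowhere zero vector field. Let $\tau(M,v)\in K_1(R)/\pm1$ be the Reidemeister–Turaev torsion, normalized as in §5.

Let $\mathcal B$ be an $R$-bimodule and $\delta:\mathbb R\pi\to\mathcal B$ a derivation. Then $\rho+\delta$ is a representation in the algebra $R\oplus\mathcal B$ with $\mathcal B^2=0$. Define $\delta\log\tau(M,v)$ to be the image of its torsion under
$$K_1(R\oplus\mathcal B)\to\mathcal B/[R,\mathcal B],\qquad U+\dot U\mapsto\operatorname{tr}(\dot UU^{-1}).$$
The cocycle $\alpha\mapsto\delta(\alpha)\alpha^{-1}$ pairs with a class $c\in H_1(M;R^{\rm ad})$ to give an element $\delta\frown c\in\mathcal B/[R,\mathcal B]$.

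**Theorem B.** *Let $R$ and $\rho$ be arbitrary.*

1. *A propagator exists if and only if $H_*(M;R)=0$. It is then unique up to boundaries and chains in $SM$.*
2. *In that case, for each nowhere zero $v$ there is a unique class $\operatorname{dlog}\tau(M,v)\in H_1(M;R^{\rm ad})$ with $\delta\frown\operatorname{dlog}\tau=\delta\log\tau$ for all derivations $\delta$. Every propagator $P$ satisfies*
$$[\partial P]=[s_v]+S\big(\operatorname{dlog}\tau(M,v)\big)\quad\text{in }H_n(SM;R^{\rm ad}).$$

**What is new.** Theorem A is the main result. It removes from [W1, W2] the fibration, the restrictions on dimension and $b_1$, and the restriction to a cyclic cover. It allows zeros and irrational periods. Theorem B(1) shows that the acyclicity hypothesis in A(4) is necessary. Theorem B(2) extends the formulas of Lescop and Shimizu to noncommutative coefficients and gives a precise form of the relation expected in [KS]. It is close in spirit to [NS], which we do not use. We make no claim about the invariance of graph counts formed from these propagators.

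**Borrowed ideas.** Propagators of real Morse functions go back to Fukaya [Fu], Watanabe [W3] and Kuperberg–Lescop [L2]. Their intersection with the diagonal is described in dimension 3 in [Sh, KS]. Cutting along a fibre, rational approximation and fine handle decompositions come from Morse–Novikov theory [Pa, FR, Sc], as Watanabe anticipated.

## 2. Construction of the ladder

An irrational form need not vanish on $\Sigma$. The next lemma prevents horizontal motion in $N$ from undoing the descent.

**Lemma 2.1.** *Given an open cover of a closed manifold $\Sigma$, there is a Morse function $h$ with a Morse–Smale descending field $\xi$ such that every broken trajectory lies in a member of the cover.*

*Proof.* Choose smooth functions $r_1,\dots,r_m$ such that the sets $\{r_j<0\}$ cover $\Sigma$ and each $\{r_j\le0\}$ lies in a member of the cover. By Sard's theorem we may add small constants so that, at each point, the differentials of the $r_j$ vanishing there are independent. By compactness there is $e>0$ such that the same holds for the $r_j$ with $|r_j|\le e$. A partition of unity then gives a vector field $V$ with $dr_j(V)<0$ wherever $|r_j|\le e$.

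Choose a smooth function $\theta$ with $\theta'>0$ on $(-e,e)$ and $\theta'=0$ elsewhere. Then $h_0=\sum_j\theta\circ r_j$ satisfies $dh_0(V)<0$ on the compact set $\bigcup_j\{r_j=0\}$. So does a Morse function $h$ that is $C^1$-close to $h_0$.

Patch $V$ near this set with any descending field for $dh$, and perturb the result slightly to a Morse–Smale field $\xi$ [Sm]. We still have $dr_j(\xi)<0$ on $\{r_j=0\}$. Hence no broken trajectory leaves $\{r_j\le0\}$. ∎

If $\omega$ is exact, take $\Sigma=\emptyset$ and let $Y=Z=X$ be a Morse–Smale descending field. Then $T$ is empty and every $R$ is admissible. For the rest of this section, $\omega$ is not exact.

Fix a descending field $X$. Adding small closed forms that vanish near the zeros, we obtain a form $\omega'$ with rational periods and
$$\omega(X)<\tfrac12\omega'(X)<0\quad\text{off the zeros of }\omega.\tag{3}$$
If the periods of $\omega$ are discrete, take $\omega'=\omega$ instead. Write $\omega'=\lambda\,d\kappa$, where $\lambda>0$ and $\kappa:M\to\mathbb R/\mathbb Z$ is onto on $\pi_1$. We may assume that $\Sigma=\kappa^{-1}(0)$ is a regular fibre and that $\varepsilon\le\lambda/8$.

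Multiply $X$ by a positive function equal to $1$ near the zeros. This gives a collar $N'=[-2,3]\times\Sigma$ on which $X=\partial_s$ and $\kappa=-\mu s$, with $\mu>0$ as small as we like. Take $\mu<1/10$. Take it also so small that $\Sigma$ is covered by open sets $O$ for which $\omega$ has a primitive of oscillation less than $\varepsilon$ on $[-2,3]\times O$. Apply Lemma 2.1 to this cover.

Choose two smooth functions on $[-2,3]$:

- $w$ equals $1$ near the ends, $-s$ near $0$, and $s-1$ near $1$. It is negative on $(0,1)$ and positive outside $[0,1]$.
- $\psi\ge0$ equals $1$ on $[-1,2]$ and $0$ near the ends.

Define an auxiliary smooth field $Z$ and the field $Y$ by
$$Z=\begin{cases}w\,\partial_s+\psi\,\xi&\text{on }N',\\ X&\text{elsewhere,}\end{cases}\qquad Y=\begin{cases}\xi&\text{on }N,\\ Z&\text{on }W.\end{cases}$$
The zeros of $Z$ are the zeros of $\omega$, the points $q_-=(0,q)$ of index $i(q)$, and the points $q_+=(1,q)$ of index $i(q)+1$.

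**Lemma 2.2.** *After a small perturbation of $X$ outside $N'$ and away from its zeros, $Z$ is a Morse–Smale descending field for a Morse function $f:M\to\mathbb R$.*

*Proof.* Outside $N'$, let $f_0$ be the lift of $\kappa$ with values in $(0,1)$. Extend it over $N'$ as a function of $s$ such that $wf_0'<0$ where $w\ne0$, and $f_0'=-w$ near $0$ and $1$. Put $f=f_0+\mu'\psi h$. On $N'$,
$$df(Z)=wf_0'+\mu'w\psi'h+\mu'\psi^2dh(\xi).$$
The term $wf_0'$ is bounded away from $0$ on the support of $\psi'$. So for small $\mu'>0$ we have $df(Z)<0$ off the zeros of $Z$. Rescaling coordinates puts $f$ in standard form at each zero, without changing the linear field $Z$.

Connecting trajectories contained in $N$ are transverse, because $Z$ is a product near $N$ and $\xi$ is Morse–Smale. Every other connecting trajectory meets the open set obtained by deleting $N'$ and small closed balls around the zeros of $\omega$. Both statements persist when $Z$ is perturbed in that open set. The usual transversality argument [Sm] therefore gives an arbitrarily small perturbation there that makes $Z$ Morse–Smale. It preserves (3) and $df(Z)<0$. ∎

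*Proof of A(1).* Split an AL-path into visits to $N'$ and excursions outside $N'$. A visit projects to a broken trajectory of $\xi$, so it contributes at most $\varepsilon$ to $\int\omega$. An excursion contributes at most $0$. By (3), a complete excursion from $s=3$ to $s=-2$ contributes at most $-\frac12\lambda(1-5\mu)<-\lambda/4$.

With $k$ complete excursions there are at most $k+1$ visits, so $\int\omega\le\varepsilon-k\lambda/8$. Each traversal of $W$ contains a complete excursion, so we may take $c_0=\lambda/8$.

If $\omega=\omega'$, then $\omega=-\lambda\mu\,ds$ on $N'$. Since $s$ is nondecreasing during a visit, $\omega\le0$ along the whole path. ∎

Lift all legs to $\widetilde M$ so that they start on the same level of the lift of $\kappa$. Put $\deg=-\kappa_*:\pi\to\mathbb Z$. Then every group element occurring in $T$ has degree $1$.

**Lemma 2.3.** *The following algebras are admissible.*

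1. *The Novikov ring of series $\sum r_\alpha\alpha$ that have, for each $c$, only finitely many terms with $\int_\alpha\omega\ge c$.*
2. *The fields $\mathbb R(t)$, with $\alpha\mapsto t^{\deg\alpha}$, and $\mathbb R(H)$. Also $M_k(\mathbb C(H))$, with $\alpha\mapsto\rho_0(\alpha)[\alpha]$ for any $\rho_0:\pi\to GL_k(\mathbb C)$.*
3. *The algebra $\mathcal U(\pi)$.*

*Proof.* (1) By A(1), the elements in $T^k$ satisfy $\int_\alpha\omega\le\text{const}-c_0k$. So $\sum T^k$ converges.

(2) The determinant of $1-T$ is $1$ plus terms of positive degree.

(3) For $|u|=1$, twisting by the character $u^{\deg}$ shows that the eigenspaces $\ker(u-T)$ in $\ell^2(\pi)^{\#\rm legs}$ all have the same von Neumann dimension. They are linearly independent and the total dimension is finite, so they vanish. Thus $1-T$ is injective, and therefore invertible over $\mathcal U(\pi)$ [Lü, Ch. 8]. ∎

## 3. Boundaries of Morse chains

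In this section $Z$ is any Morse–Smale descending field for a Morse function $f$. It is the negative gradient of $f$ for a metric that is Euclidean near the critical points.

Let $D_p$ and $A_p$ be the unstable and stable manifolds, of dimensions $|p|$ and $n-|p|$. Let $\mathcal M(p,q)$ be the space of trajectories from $p$ to $q$. Let $F=[0,\infty)\times M$ be the space of trajectory segments, with duration $t$.

We use the following theorem [We, Theorems 2.3 and 2.7, Remark 2.4]. Adding broken trajectories turns each of these spaces into a compact manifold with corners, denoted by a bar, on which the endpoint maps are smooth. The codimension $k$ stratum consists of the trajectories broken $k$ times, except that $\bar F$ also has the face $t=0$. Near the constant trajectories at a critical point, $\bar F$ has a chart $(\eta,a,b)$ with
$$\eta=e^{-t}\in[0,1],\qquad x=(\eta a,b),\qquad y=(a,\eta b).\tag{4}$$

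Orient $F$ as a product. Orient $D_p$ and $A_p$ so that $T_pD_p\oplus T_pA_p=T_pM$. For a trajectory $\gamma:p\to q$ with $|p|=|q|+1$, define $m(\gamma)=\pm1$ by requiring that the corresponding face of $\bar D_p$ be $m(\gamma)D_q$.

Fix lifts $\tilde p$ of the critical points, and use them to lift $D_p$ and $A_p$. Lift $\gamma$ to a path $\tilde\gamma$ from $\tilde p$ to $\alpha_\gamma\tilde q$. The matrix
$$d_{pq}=\sum_{\gamma:p\to q}m(\gamma)\alpha_\gamma,$$
acting on row vectors, is the Morse differential. It is the cellular differential of the decomposition of $\widetilde M$ into unstable manifolds [La].

A matrix $B$ over $R$ has *degree $k$* if $B_{qp}=0$ unless $|p|=|q|+k$. Put
$$\langle B\rangle=\sum_{q,p}[D_p\times A_q]\otimes B_{qp}.$$
For $B$ of degree $1$, also put
$$L(B)=\sum_{|p|=|q|+1}\ \sum_{\gamma:p\to q}(-1)^{|p|}m(\gamma)\,\tilde\gamma\otimes\alpha_\gamma B_{qp}.$$

**Lemma 3.1.** *The chains $[F]$ and $[D_p\times A_q]$ are given by smooth maps of compact manifolds with corners to $C$. For $B$ of degree $1$,*
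$$\partial[F]=\langle1\rangle-s_Z,\qquad\partial\langle B\rangle=\langle dB+Bd\rangle+S(L(B)).$$

*Proof.* **The chain $[F]$.** Since $f$ decreases along trajectories, the preimage of $\Delta$ in $\bar F$ consists of the face $t=0$ and the arcs $a=b=0$ in the charts (4). In such a chart, $y-x=(1-\eta)(a,-b)$. So the endpoint map lifts smoothly to $C$ once we use polar coordinates in $(a,b)$. It also lifts along the rest of the face $t=0$, because $(y-x)/t$ extends smoothly with value $Z(x)\ne0$.

The face $t=0$ gives $-s_Z$. The faces created by polar coordinates map into single fibres of $SM$, so they vanish as $n$-chains. In (4), $dt\wedge d(\eta a)\wedge db$ is a positive multiple of $-d\eta\wedge da\wedge db$. So the face $\eta=0$ is $D_p\times A_p$ with the product orientation. This proves the first formula.

**Faces of $\bar D_p\times\bar A_q$ for $|p|=|q|+1$.** A face containing a positive-dimensional factor $\mathcal M$ maps with rank less than $n$ and contributes zero. The remaining faces of $\bar D_p$ give $\langle Bd\rangle$, by (1).

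Now let $\gamma:r\to q$ with $|r|=|q|+1$. The corner $D_q\times\{\gamma\}\times A_r$ of $\bar F$ receives opposite orientations from the faces $D_r\times A_r$ and $D_q\times A_q$. Hence the face of $\bar A_q$ belonging to $\gamma$ is $(-1)^{|r|}m(\gamma)\,\alpha_\gamma^{-1}A_r$. The Leibniz sign $(-1)^{|p|}$ cancels $(-1)^{|r|}$. By (1), these faces give $\langle dB\rangle$.

**Faces over the diagonal.** For any $p,q$, each stratum of $\bar D_p\times\bar A_q$ submerses onto some $D_r\times A_{r'}$. It is therefore transverse to $\Delta$, by the Morse–Smale condition. So the pullback of the blow-up $C\to M\times M$ is a compact manifold with corners.

For $|p|=|q|+1$, the preimage of $\Delta$ consists of one closed arc for each $\gamma:p\to q$. The face over that arc is $\nu\,S(\gamma)$ for some sign $\nu$. Over $q$ it meets the face $m(\gamma)[D_q\times A_q]$.

On $D_q\times A_q$ we have $y-x=(a,-b)$, a map of degree $(-1)^{n-|q|}$. So the latter face has boundary $-m(\gamma)(-1)^{n-|q|}S(q)$ there. This must cancel $\nu(-1)^{n-1}S(q)$, which gives $\nu=(-1)^{|p|}m(\gamma)$.

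In the cover this face is $\nu\,(1,\alpha_\gamma^{-1})S(\tilde\gamma)$. By (1), these faces give $S(L(B))$. ∎

## 4. The moduli space of AL-paths

Return to the fields $Y$ and $Z$ of §2. A superscript $\Sigma$ marks a trajectory space of $\xi$. Orient $\Sigma$ so that $N=[0,1]\times\Sigma$ as oriented manifolds. Choose the orientations
$$D_{q_-}=\{0\}\times D_q^\Sigma,\qquad D_{q_+}\cap N=-(0,1]\times D_q^\Sigma .$$
They force
$$A_{q_-}\cap N=(-1)^{i(q)}[0,1)\times A_q^\Sigma,\qquad A_{q_+}=-\{1\}\times A_q^\Sigma .$$

Lift $q_\pm$ to the ends of the lifted leg. The reversed leg is a $Z$-trajectory $q_+\to q_-$ with $m=1$ and holonomy $1$. All other trajectories $p_+\to q_-$ with $i(p)=i(q)$ are rungs. Define $\sigma(\gamma)=-m(\gamma)$ for a rung. The block of $d$ from the points $p_+$ to the points $q_-$ is then $1-T$.

### 4.1 Proof of A(2)

The hypersurface $\Sigma_0=\{0\}\times\Sigma$ is invariant and attracting for $Z$, and $\Sigma_1=\{1\}\times\Sigma$ is invariant and repelling. So each broken $Z$-trajectory lies in $W$ or in $N$.

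On $\bar F$ and $\bar A_{q_-}$, the starting-point map is transverse to $\Sigma_0$ on every stratum, because every stable manifold is transverse to $\Sigma_0$. Likewise, on $\bar F$ and $\bar D_{q_+}$ the end-point map is transverse to $\Sigma_1$. The two preimages in $\bar F$ are disjoint. Cutting along these preimages splits each space into two compact manifolds with corners, marked by superscripts $W$ and $N$. The part $\bar{\mathcal M}^W(p_+,q_-)$ of $\bar{\mathcal M}(p_+,q_-)$ is open and closed.

AL-paths without leg segments form the two pieces $\bar F^W$ and $\bar F^{\rm hor}$, where the latter is a copy of $[0,1]\times\bar F^\Sigma$. Orient them as $[0,\infty)\times W$ and $[0,\infty)\times N$, and count both with sign $-1$ in $Q$.

Now consider paths with successive segments on the legs $\ell_{q_1},\dots,\ell_{q_m}$. Before, between and after these segments there are broken trajectories. Each is either horizontal in $N$ or lies in $W$. The possibilities are as follows.

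| Position | In $W$ | Horizontal | Dimension |
|---|---|---|---|
| first | $\bar A^W_{(q_1)_-}$ | $\bar A^\Sigma_{q_1}$ and a height | $n-i(q_1)$ |
| middle | $\bar{\mathcal M}^W((q_j)_+,(q_{j+1})_-)$ | $\bar{\mathcal M}^\Sigma(q_j,q_{j+1})$ and a height | $i(q_j)-i(q_{j+1})$ |
| last | $\bar D^W_{(q_m)_+}$ | $\bar D^\Sigma_{q_m}$ and a height | $i(q_m)+1$ |

Fix the legs and the types. The heights are nondecreasing during each passage through $N$, so they range over a product of simplices. The resulting piece is a compact manifold with corners, and the dimensions add up to $n+1$. Every AL-path lies in a piece. A path in the interior of a piece determines its legs and types, so the interiors are disjoint.

Indices never increase along a path, and a horizontal middle trajectory lowers the index. So there are only finitely many nonempty pieces with a given number of traversals of $W$. Since $\int\omega$ is a continuous function on $(\widetilde M\times\widetilde M)/\pi$, A(1) gives local finiteness.

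If $i(q_m)<i(q_1)$, the endpoint map factors through a manifold of dimension at most $n$. Such a piece contributes zero.

Otherwise all middle trajectories are rungs. Given $k\ge1$ successive rungs leading from $\ell_q$ to $\ell_p$, the four choices of first and last type fill $D_{p_+}\times A_{q_-}$ up to measure zero. Orient these four pieces as that product, times the product of the rung signs.

For $k=0$ the same holds with $p=q$, with one exception. A path inside $N$ must end at a height $s'$ at least as large as its starting height $s$. So the part
$$V_q=(D^N_{q_+}\times A^N_{q_-})\cap\{s'\le s\}$$
is missing.

Put $\Theta=\sum_kT^k=(1-T)^{-1}$. Let $G$ be the degree $1$ matrix whose only nonzero entries are $G_{q_-p_+}=\Theta_{qp}$. We have shown that
$$Q=\langle G\rangle-F^Y,\qquad F^Y=[F^W]+[F^{\rm hor}]+\sum_q[V_q].\tag{5}$$
The next lemma shows that $F^Y$ is a finite sum of compact chains, which completes the proof of A(2).

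**Lemma 4.1.** *Each term of $F^Y$ is given by a smooth map of a compact manifold with corners to $C$, and*
$$\partial F^Y=\langle1\rangle-s_Y+S^-(\ell).$$

*Proof.* **Off the diagonal.** Write $N\times N=[0,1]^2\times\Sigma\times\Sigma$, with coordinates $(s',s)$ on the square. Put $E=\sum_qD_q^\Sigma\times A_q^\Sigma$. Off the diagonal, $\partial F^\Sigma=E$, and hence $\partial E=0$.

Let $U$ be the triangle $s'\le s$, oriented by $ds'\wedge ds$. Then $\partial U=u_\Delta-u_0-u_1$, where $u_\Delta$ runs from $(0,0)$ to $(1,1)$, $u_0=\{0\}\times[0,1]$ and $u_1=[0,1]\times\{1\}$. Our orientations give
$$\sum_qV_q=-U\times E,\qquad F^{\rm hor}=-u_\Delta\times F^\Sigma,$$
$$\sum_qD_{q_-}\times A^N_{q_-}=u_0\times E,\qquad\sum_qD^N_{q_+}\times A_{q_+}=u_1\times E .$$
Therefore, off the diagonal,
$$\begin{aligned}\partial\textstyle\sum_qV_q&=(u_0+u_1-u_\Delta)\times E,\\ \partial F^{\rm hor}&=u_\Delta\times E-\partial u_\Delta\times F^\Sigma,\\ \partial F^W&=\langle1\rangle-(u_0+u_1)\times E+\partial u_\Delta\times F^\Sigma .\end{aligned}$$
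In the last line, the first two terms are the broken faces of $\bar F$ that lie in $W$. The third is the face $-[0,\infty)\times\partial W$, with $\partial W=\Sigma_0-\Sigma_1$. The three lines add up to $\langle1\rangle$.

**Over the diagonal.** Blow up $\bar F^W$ and $\bar F^\Sigma$ as in Lemma 3.1. For $\bar F^W$, the charts (4) at $q_\pm$ are merely restricted to coordinate half-spaces. The faces $t=0$ of $F^W$ and $F^{\rm hor}$ give $-s_Y$. The new faces have images of dimension at most $n-1$, so they vanish.

For $V_q$, parametrize $U$ by a square, through $s-s'=x_1$ and $s'=(1-x_1)x_2$. The preimage of $\Delta$ in $[0,1]^2\times\bar D_q^\Sigma\times\bar A_q^\Sigma$ is the arc $x_1=0$, $a=b=0$. Near it, $y-x=(-x_1,a,-b)$. Polar coordinates in $(x_1,a,b)$ thus give a smooth lift, whose new face is $\pm S^-(\ell_q)$.

Since $V_q$ is part of $D_{q_+}\times A_{q_-}$, this face is oriented as in Lemma 3.1 for the trajectory $-\ell_q$. It is therefore
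$$(-1)^{i(q)+1}S^-(-\ell_q)=(-1)^{i(q)}S^-(\ell_q).$$

All other faces meet the preimage of $SM$ in measure zero. Their sum is thus determined by the computation off the diagonal. ∎

### 4.2 Proof of A(3) and A(4)

Order the zeros of $Z$ in blocks $(+,0,-)$, where $0$ stands for the zeros of $\omega$. Since $\Sigma_1$ repels and $\Sigma_0$ attracts,
$$d=\begin{pmatrix}d_{++}&d_{+0}&1-T\\0&d_{00}&d_{0-}\\0&0&d_{--}\end{pmatrix}.$$
Put
$$I=\begin{pmatrix}0\\1\\-\Theta d_{+0}\end{pmatrix},\qquad J=\begin{pmatrix}-d_{0-}\Theta&1&0\end{pmatrix}.$$
The upper right block of $d^2=0$ says that $-\Theta d_{++}-d_{--}\Theta=\Theta d_{+0}d_{0-}\Theta$. Multiplying out now gives
$$1-dG-Gd=IJ,\qquad JI=1.\tag{6}$$

Define $\hat D_z=\sum_pJ_{zp}D_p$ and $\hat A_z=\sum_qA_qI_{qz}$. Expanding $\Theta$ as in §4.1 exhibits them as the chains swept out by the AL-paths from and to $z$. Their products are understood as
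$$[\hat D_{z'}\times\hat A_z]\otimes r=\sum_{q,p}[D_p\times A_q]\otimes I_{qz}\,r\,J_{z'p}.$$
In particular, $\sum_z[\hat D_z\times\hat A_z]=\langle IJ\rangle$.

The trajectories that occur in $L(G)$ are the reversed legs and the rungs. This gives $L(G)=\ell+\Lambda$, where
$$\Lambda=\sum_q(-1)^{i(q)}\tilde\ell_q\otimes(\Theta-1)_{qq}+\sum_{\text{rungs }\gamma:p\to q}(-1)^{i(q)}\sigma(\gamma)\,\tilde\gamma\otimes\alpha_\gamma\Theta_{qp}.\tag{7}$$

We check that this is the sum in (2). A nonconstant closed AL-path contains a leg segment, because $f$ decreases along trajectories of $Y$. Indices never increase, so the path is a cyclic word in legs and rungs of a single index.

After $\Theta$ is expanded, the terms of (7) correspond to such cyclic words $\Gamma$ with one marked letter. Up to rotation, the markings of $\Gamma$ are the letters of $\Gamma^{\rm irr}$. Each marked letter carries the holonomy of $\Gamma$ read from that letter. By (1), these terms add up to $(-1)^{\operatorname{ind}\Gamma}\sigma(\Gamma)\,\Gamma^{\rm irr}\otimes\alpha_\Gamma$. So (7) is the rational form of the sum in (2).

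By (5), (6) and Lemmas 3.1 and 4.1,
$$\partial Q=\langle1-IJ\rangle+S(\ell+\Lambda)-\langle1\rangle+s_Y-S^-(\ell)=s_Y^*+S(\Lambda)-\langle IJ\rangle .$$
This proves A(3).

The matrix
$$d^\omega=JdI=d_{00}-d_{0-}\Theta d_{+0}$$
counts AL-paths between zeros of adjacent indices. By (6), $IJ$ commutes with $d$, so $dI=Id^\omega$ and $Jd=d^\omega J$. Thus $I$ and $J$ are inverse homotopy equivalences between the complexes $d$ and $d^\omega$.

If $H_*(M;R)=0$, then $d^\omega$ is a bounded acyclic complex of free modules. It therefore has a contraction $g^\omega$. The matrix $B=Ig^\omega J$ satisfies $dB+Bd=IJ$, and $P=Q+\langle B\rangle$. By Lemma 3.1,
$$\partial P=s_Y^*+S\big(\Lambda+L(B)\big).$$
This chain lies in $SM$ and projects to $[M]\otimes1$. If $\omega$ has no zeros, then $IJ=0$ and $P=Q$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $Z$ be as in §3.

**Existence and uniqueness.** If $H_*(M;R)=0$, choose $g$ of degree $1$ with $dg+gd=1$. By Lemma 3.1, $P_0=\langle g\rangle-[F]$ is a propagator, with
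$$\partial P_0=s_Z+S(L(g)).\tag{8}$$

The lifted cells $D_p\times A_q$ span the cellular complex of a product decomposition of $\widetilde M\times\widetilde M$. Its inclusion into currents is a quasi-isomorphism of bounded projective complexes. So it remains a quasi-isomorphism with coefficients in $R$.

If a propagator exists, its projection to $M\times M$ shows that $\Delta\otimes1$ bounds. By Lemma 3.1, so does the image of $\langle1\rangle$. It then bounds in the cellular complex, which means that $1=dg+gd$ for some $g$. Hence $H_*(M;R)=0$.

In that case the cellular complex of $M\times M$ with coefficients in $R$ is acyclic, since it has the contractible Morse complex as a tensor factor. Therefore
$$H_{n+1}(C,SM)\cong H_{n+1}(M\times M,\Delta)\longrightarrow H_n(M;R^{\rm ad})$$
is injective. All propagators have the image $[M]\otimes1$. This proves B(1). It also shows that the class of $\partial P$ in $H_n(SM;R^{\rm ad})$ does not depend on $P$.

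**The torsion.** We use the Morse-theoretic description of Turaev's torsion [Tu, HL, BH]. Conventions in the literature differ by $\tau\leftrightarrow\tau^{-1}$ and $v\leftrightarrow-v$. Ours is as follows.

Since $v$ exists, $\chi(M)=0$. We have $\partial s_Z=(-1)^{n-1}\sum_p(-1)^{|p|}S(p)$. By the Gysin sequence there is an integral 1-chain $e$, unique up to boundaries, such that $s_Z+S(e)$ is a cycle homologous to $s_v$.

Let $e_p$ be a path from a base point $\tilde x_0$ to $\tilde p$. Choose the lifts $\tilde p$ so that $e$ is, up to boundaries, the projection of $-\sum_p(-1)^{|p|}e_p$. In this basis,
$$\tau(M,v)=[\,d+g:C_{\rm even}\to C_{\rm odd}\,].$$
This class does not depend on $g$.

**The boundary class.** By (8), $[\partial P_0]=[s_v]+S[c]$, where
$$c=L(g)+\sum_p(-1)^{|p|}e_p\otimes1 .$$
For $\gamma:p\to q$, let $\gamma^\circ=e_p+\tilde\gamma-\alpha_\gamma e_q$. This is a path from $\tilde x_0$ to $\alpha_\gamma\tilde x_0$. By (1),
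$$\sum_\gamma(-1)^{|p|}m(\gamma)\,\gamma^\circ\otimes\alpha_\gamma g_{qp}=L(g)+\sum_p(-1)^{|p|}e_p\otimes(dg+gd)_{pp}=c .$$
The cocycle of a derivation $\delta$ takes the value $\delta(\alpha_\gamma)\alpha_\gamma^{-1}$ on $\gamma^\circ$. Writing $\dot d=\delta(d)$, we get
$$\delta\frown c=\sum_p(-1)^{|p|}(\dot d\,g)_{pp}.\tag{9}$$

Put $k=\dot d\,g$. Differentiating $d^2=0$ gives $d\dot d=-\dot dd$, so $kd-dk=\dot d(gd+dg)=\dot d$. Over $R\oplus\mathcal B$ this says
$$d+\dot d=(1+k)\,d\,(1-k).$$
The deformed complex is therefore contractible, with contraction $(1+k)g(1-k)$. Its torsion is $[1+k_{\rm even}]\,\tau\,[1-k_{\rm odd}]$. Hence
$$\delta\log\tau=\operatorname{tr}k_{\rm even}-\operatorname{tr}k_{\rm odd},$$
which equals (9).

Finally, these pairings determine $[c]$. Take $\mathcal B=\operatorname{Hom}_{\mathbb R}(R,\mathbb R)$ and compose with evaluation at $1\in R$. Then $H^1(M;\mathcal B^{\rm ad})$ is the full linear dual of $H_1(M;R^{\rm ad})$, and each of its classes comes from a derivation. This proves Theorem B. ∎

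## 6. Consequences

**Corollary 6.1 (3-manifolds, fibered or not).** *Let $n=3$ and let $\omega$ be any Morse form.*

1. *Suppose $b_1(M)\ge1$ and the Alexander polynomial is nonzero. Let knots $K_j$ represent a basis $t_j$ of $H$. Then the chain $P$ of Theorem A is a propagator over $\mathbb R(H)$, and*
$$[\partial P]=[s_v]+\sum_j\frac{t_j}{\tau}\frac{\partial\tau}{\partial t_j}\,[S(K_j)],\qquad\tau=\tau(M,v).$$
2. *If $M$ is aspherical, $P$ is a propagator over $\mathcal U(\pi)$, an algebra in which $\pi$ embeds.*

*Proof.* Both algebras are admissible by Lemma 2.3.

In (1), $H_0$ and $H_3$ with coefficients in $\mathbb R(H)$ vanish because $b_1\ge1$. The group $H_1$ vanishes by hypothesis, and then so does $H_2$, because $\chi(M)=0$. Apply A(4), and B(2) with $\delta=t_j\,\partial/\partial t_j$.

In (2), the $L^2$-Betti numbers of $M$ vanish by [LL] and geometrization. This is equivalent to $H_*(M;\mathcal U(\pi))=0$ [Lü, Ch. 8]. ∎

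**Corollary 6.2 (nonsingular forms).** *If $\omega$ has no zeros and $R$ is admissible, then*
$$[\partial Q]=[s_X]+S[\Lambda],\qquad[\Lambda]=\operatorname{dlog}\tau(M,X).$$
*Suppose in particular that $\omega=d\kappa$ for a fibration with connected fibre, that $b_1(M)=1$, and that $R=\mathbb R(t)$. Let $\varphi$ be the return map of $X$ and let $K$ be a loop of degree $1$. Then*
$$[\partial Q]=[s_X]+\frac{t\zeta_\varphi'}{\zeta_\varphi}[S(K)],\qquad\zeta_\varphi=\prod_i\det(1-t\varphi_{*i})^{(-1)^{i+1}}.$$

*Proof.* Each closed path in (2) is a cycle. So $\partial^2Q=0$, read over the Novikov ring, shows that $s_Y^*$ is a cycle. The cycle $s_Y^*-s_X$ lies over $N'$ and avoids the direction $-\partial_s$. That part of $SM$ is homotopy equivalent to the $(n-1)$-manifold $\Sigma$, so the cycle bounds. By the Gysin sequence, $S$ is injective on $H_1$. Theorem B now gives the first claim.

For the second, Milnor's theorem [Mi] gives $\tau=c\,t^k\zeta_\varphi$ with $c\ne0$ and $k\in\mathbb Z$. Taking $\delta=t\,d/dt$, we get $[\Lambda]=(k+t\zeta'_\varphi/\zeta_\varphi)[K]$. Every closed AL-path has positive degree, so this coefficient vanishes at $t=0$. Hence $k=0$. ∎

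For $n=3$ this is the formula of Watanabe's main theorem. Our auxiliary data differ from his fiberwise Morse function. By B(1), the two propagators differ only by a boundary and a chain in $SM$.

**Corollary 6.3 (the defect).** *Let $\rho_u:\pi\to GL_k(\mathbb C)$ be a smooth family of acyclic representations, and let $v$ be nowhere zero. Then*
$$\frac d{du}\log\tau(M,v;\rho_u)=\dot\rho_u\frown\operatorname{dlog}\tau(M,v;\rho_u).$$
*For $n=3$ and our orientation conventions, the defect of [KS] is $d(M,\rho)=-\operatorname{dlog}\tau(M,v;\rho)$ modulo $H_1(M;\mathbb Z)$.*

*Proof.* Apply B(2) with $R=\mathcal B=M_k(\mathbb C)$ and $\delta=\dot\rho_u$. By [KS, §2], the defect is the class whose sphere bundle is homologous to $s_v$ in the complement of the diagonal, taken modulo $H_1(M;\mathbb Z)$. By B(2), $s_v+S(\operatorname{dlog}\tau)$ bounds in $C$. ∎

Thus the boundaries of propagators determine the torsion up to one constant on each connected component of the space of acyclic representations. The defect cannot recover these constants in general. For a nontrivial character of a lens space, it lies in $H_1(M;\mathbb C)=0$.

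## References

- [BH] D. Burghelea, S. Haller, *Euler structures, the variety of representations and the Milnor–Turaev torsion*, arXiv:math/0310154.
- [FR] M. Farber, A. Ranicki, *The Morse–Novikov theory of circle-valued functions and noncommutative localization*, arXiv:math/9812122.
- [Fu] K. Fukaya, *Morse homotopy and Chern–Simons perturbation theory*, Comm. Math. Phys. 181 (1996).
- [Hu] M. Hutchings, *Reidemeister torsion in generalized Morse theory*, arXiv:math/9907066.
- [HL] M. Hutchings, Y.-J. Lee, *Circle-valued Morse theory and Reidemeister torsion*, arXiv:dg-ga/9706012.
- [KS] T. Kitano, T. Shimizu, *Gluing formula for an invariant related to the Chern–Simons perturbation theory*, arXiv:2306.09717.
- [La] F. Laudenbach, *On the Thom–Smale complex*, appendix in Astérisque 205 (1992).
- [L1] C. Lescop, *On the cube of the equivariant linking pairing for knots and 3-manifolds of rank one*, arXiv:1008.5026.
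- [L2] C. Lescop, *A formula for the Θ-invariant from Heegaard diagrams*, Geom. Topol. 19 (2015).
- [LL] J. Lott, W. Lück, *$L^2$-topological invariants of 3-manifolds*, Invent. Math. 120 (1995).
- [Lü] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.
- [Mi] J. Milnor, *Infinite cyclic coverings*, Conference on the Topology of Manifolds, 1968.
- [NS] F. Naef, P. Safronov, *Simple homotopy invariance of the loop coproduct*, arXiv:2406.19326.
- [Pa] A. Pajitnov, *Incidence coefficients in the Novikov complex for Morse forms: rationality and exponential growth properties*, arXiv:dg-ga/9604004.
- [Sc] D. Schütz, *Gradient flows of closed 1-forms and their closed orbits*, arXiv:math/0009055.
- [Sh] T. Shimizu, *A geometric description of the Reidemeister–Turaev torsion of 3-manifolds*, preprint RIMS-1951 (2021).
- [Sm] S. Smale, *On gradient dynamical systems*, Ann. of Math. 74 (1961).
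- [Tu] V. Turaev, *Euler structures, nonsingular vector fields, and torsions of Reidemeister type*, Math. USSR-Izv. 34 (1990).
- [W1] T. Watanabe, *Morse theory and Lescop's equivariant propagator for 3-manifolds with $b_1=1$ fibered over $S^1$*, arXiv:1403.8030.
- [W2] T. Watanabe, *An invariant of fiberwise Morse functions on surface bundle over $S^1$ by counting graphs*, arXiv:1503.08735.
- [W3] T. Watanabe, *Higher order generalization of Fukaya's Morse homotopy invariant of 3-manifolds I*, Asian J. Math. 22 (2018).
- [We] K. Wehrheim, *Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing*, Geom. Topol. Monogr. 18 (2012), 369–450; arXiv:1205.0713.
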